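# Non-integral geometry: a second additional term that removes all artificial singularities

Claude

*Autonomous unpublished manuscript*

## Abstract

In non-integral geometry, the universal inverse Radon transform is the sum of a standard term $f_S$ and an additional term $f_A$. Anikin found, for a planar probe function, that $f_A$ cancels imaginary singularities of $f_S$, and suggested that this regularizing role is general. We identify what $f_A$ cancels for every integrable object in every dimension, and show that real divergences survive. We then construct a second additional term $f_C$, for an arbitrary open set of measured hyperplanes. The sum $f_S+f_A+f_C$ is stable, has no singularities other than those of the object, and equals the object modulo smooth functions on the whole visible set. It is bounded for objects with smooth interfaces. For an arbitrary bounded object, its divergence in the regularization parameter $\epsilon$ can be kept below any prescribed function that grows faster than $\log(1/\epsilon)$. We prove that no stable linear reconstruction that is exact on the visible set does better.

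## 1 Introduction

Integral geometry recovers a function from its integrals over hyperplanes, using a measure that is invariant under Euclidean motions [3]. In computerized tomography only some of the hyperplanes are usually measured, and the invariance is lost. The inversion formula then produces singularities, and even infinite values, at points where the object is smooth.

Recently, Anikin [1, 2] studied such restricted measures under the name of *non-integral geometry*. His inversion formula has the same form in all dimensions and consists of two terms, $f_S$ and $f_A$. The main result of [1] concerns a piecewise constant function on a half-disc: for suitable branches of the logarithms, $f_A$ cancels the imaginary singularities of $f_S$. The extension to general objects is asserted there without proof.

Singularities caused by incomplete data have also been studied by microlocal methods. Quinto [4] identified the *visible* singularities, namely those normal to a measured hyperplane. The artifacts of limited-angle inversion were described by Katsevich [5] and by Frikel and Quinto [6, 8], and their strength by Nguyen [7]. Borg, Frikel, Jørgensen and Quinto [9] treated arbitrary planar data sets. These works offer two alternatives.

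- A sharp cutoff of the data reproduces the visible singularities exactly, but adds artifacts.
- A smooth cutoff [5, 6, 8, 9, 10] adds no artifacts, but multiplies each visible singularity by the value of the cutoff, which tends to zero at the edge of the data set.

In this paper we obtain both properties at once, for every open data set in every dimension (Theorem 1). We also find the optimal rate of the remaining divergence among all stable linear methods that are exact on the visible set (Theorem 2). Finally, we show that none of these methods keeps a corner of the type considered in [1] finite in all positions (Theorem 3). To our knowledge, these three statements are new.

Several of the tools are classical. The series for $f_C$ is an instance of Borel's summation device [11, Section 18.1]. Frequency-dependent cutoffs that split a distribution without creating singularities appear in [11, Section 8.4], where the Fourier transform is known in all directions. The lower bounds use averaging over translations, as in the Kharshiladze–Lozinski theorem [14], and the exponentiation of a conjugate function, as in Stein and Weiss [13].

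## 2 Universal inversion for an arbitrary set of hyperplanes

Let $n\ge2$. All objects $f$ (the *outset functions* of [1]) are supported in a fixed open ball $\mathbb B\subset\mathbb R^n$ centred at the origin. We write $\hat f(\xi)=\int e^{-iy\cdot\xi}f(y)\,dy$ and

$$
Rf(\theta,s)=\int f(y)\,\delta(s-\theta\cdot y)\,dy,\qquad (\theta,s)\in Z=S^{n-1}\times\mathbb R .
$$

The data are the values of $Rf$ on an open set $A\subset Z$. The angular restrictions of [1] correspond to $A=\Omega\times\mathbb R$. We call $A$ *symmetric* if it is invariant under $\iota(\theta,s)=(-\theta,-s)$. Since $Rf\circ\iota=Rf$, passing from $A$ to $A\cup\iota A$ requires no further measurements. Data are measured in the norms

$$
\|g\|_{t,A}=\inf\{\|h\|_{H^t(Z)}:\ h=g\text{ on }A\}.
$$

The regularized universal inversion of [1], with its normalization restored, is

$$
I_\epsilon g(x)=c_n\int_{S^{n-1}}d\theta\int_{\mathbb R}\frac{g(\theta,\theta\cdot x+\eta)}{(\eta-i\epsilon)^n}\,d\eta,\qquad c_n=\frac{(n-1)!}{(2\pi i)^n}. \tag{2.1}
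$$

Because $\int_0^\infty\lambda^{n-1}e^{-\lambda(\epsilon+i\eta)}d\lambda=(n-1)!\,i^{-n}(\eta-i\epsilon)^{-n}$, this is equivalent to

$$
\widehat{I_\epsilon g}(\lambda\theta)=e^{-\epsilon\lambda}\int e^{-i\lambda s}g(\theta,s)\,ds,\qquad\lambda>0. \tag{2.2}
$$

Thus $I_\epsilon=P_\epsilon I_0$, where $P_\epsilon$ is the Poisson operator with multiplier $e^{-\epsilon|\xi|}$. For $f\in L^1$, the Sokhotski–Plemelj formula

$$
(\eta\mp i0)^{-n}=\frac{\mathcal P}{\eta^n}\pm i\pi\frac{(-1)^{n-1}}{(n-1)!}\,\delta^{(n-1)}(\eta) \tag{2.3}
$$

splits the inversion as $I_0[1_ARf]=f_S+f_A$. Here $f_S$ comes from the principal value and $f_A$ from the delta function.

We write $\mathrm{WF}$ for the $C^\infty$ wave front set. The *visible set* is the open cone

$$
V=\{(x,\lambda\theta):\ \lambda>0,\ (\theta,\theta\cdot x)\in A\}.
$$

A singularity of a reconstruction $F$ is *artificial* if it lies in $\mathrm{WF}(F)\setminus\mathrm{WF}(f)$. The reconstruction is *exact on the visible set* if $\mathrm{WF}(F-f)\cap V=\emptyset$.

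## 3 The role of $f_A$: what cancels and what survives

### 3.1 The complex singularities

In [1], the $\eta$-integral in $f_S$ is evaluated through primitives containing $\log\eta$, and negative arguments produce imaginary parts. The kernel $(\eta+i0)^{-n}$ is the $n$-th derivative of $(-1)^{n-1}\log(\eta+i0)/(n-1)!$. Using the branch $\log(-1)=i\pi$ throughout therefore means replacing $\mathcal P/\eta^n$ by $(\eta+i0)^{-n}$. We denote the result by $f_S^+$.

**Proposition 1.** *For every $n$, every $A$ and every $f\in L^1(\mathbb B)$,*

$$
f_S^++f_A=f_S. \tag{3.1}
$$

*If $f$ is real, then $f_S$ is real and $f_A$ is imaginary for even $n$, and the reverse holds for odd $n$. In particular, for real $f$,*

$$
\operatorname{sing\,supp}(f_S+f_A)=\operatorname{sing\,supp}f_S\ \cup\ \operatorname{sing\,supp}f_A. \tag{3.2}
$$

*Proof.* Put $g=1_ARf$. Since $\bar c_n=(-1)^nc_n$, we have $f_S^+=(-1)^n\overline{I_0\bar g}$. By (2.3), $f_S=\frac12(I_0g+f_S^+)$ and $f_A=\frac12(I_0g-f_S^+)$. All the statements follow. ∎

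In even dimensions, then, $f_A$ removes the whole imaginary part of $f_S^+$ for every real object. This elementary identity is the general form of the first cancellation in [1]. The second cancellation in [1] adds terms attached to two different points, with branches chosen term by term, and we do not use it. By (3.2), $f_A$ cannot remove a singularity of the principal value $f_S$ of a real object.

### 3.2 Two probe functions in $\mathbb R^2$

First let $f$ be the indicator of the quarter-disc $\{y_1,y_2>0,\ |y|<1\}$, which belongs to the probe family of [1]. Take $\Omega=\{\theta_1,\theta_2>0\}$. By (2.2), the inversion has the multiplier $\frac14(1+\operatorname{sgn}\xi_1)(1+\operatorname{sgn}\xi_2)$. In terms of the Hilbert transforms $H_j$ in $x_j$,

$$
f_S=\tfrac14(f-H_1H_2f),\qquad f_A=\tfrac i4(H_1+H_2)f .
$$

For $x_1,x_2<0$ we get $f_A(x)=0$. Since the quarter-disc contains $(0,\frac12)^2$,

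$$
-4\pi^2f_S(x)=\int\frac{f(y)\,dy}{(y_1-x_1)(y_2-x_2)}\ \ge\ \log\Big(1+\frac1{2|x_1|}\Big)\log\Big(1+\frac1{2|x_2|}\Big). \tag{3.3}
$$

So $f_S+f_A$ diverges along two half-lines on which the object vanishes. At the corner it grows like a squared logarithm.

Next let $A=S^1\times(-r,r)$, with $r$ less than the radius of $\mathbb B$. By the range theorem [3], there is a radial $f\in C_c^\infty(\mathbb B)$ with $Rf=1$ on $A$. Then $f_A=0$, and

$$
I_\epsilon[1_ARf](x)=\frac1\pi\int_0^\infty J_0(\lambda|x|)\sin(\lambda r)\,e^{-\epsilon\lambda}d\lambda=\frac1\pi\operatorname{Im}\big(|x|^2+(\epsilon-ir)^2\big)^{-1/2}. \tag{3.4}
$$

On $|x|=r$ this is asymptotic to $(2\pi\sqrt{r\epsilon})^{-1}$. It is the familiar ring artifact [9]: a smooth object produces a power divergence.

## 4 The second additional term $f_C$

Fix a nondecreasing unbounded function $\omega:[1,\infty)\to[1,\infty)$, growing as slowly as we please, and put

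$$
\omega_0(\lambda)=\min\{\omega(\sqrt\lambda),\,1+\log\lambda\}.
$$

Let $(\psi_k)_{k\ge1}$ be a locally finite partition of unity on $A$, with $0\le\psi_k\in C_c^\infty(A)$. If $A$ is symmetric, we take $\psi_k\circ\iota=\psi_k$. Set

$$
M_k=1+\|\psi_k\|_{C^k},\qquad \rho_k=\frac1{2^kM_k\lambda_k}, \tag{4.1}
$$

where $\lambda_k\ge1$ is chosen so that $\omega_0(\lambda_k)\ge2^kM_k$. These choices do not depend on the object. We define

$$
f_C=-\sum_{k\ge1}I_{\rho_k}[\psi_kRf],\qquad F=Tf=f_S+f_A+f_C. \tag{4.2}
$$

Each summand of $f_C$ is the complex inversion (2.1) at a *finite* value of the regularization parameter, and is a smooth function. The infinite sum is singular, and its singularities will cancel the artificial ones.

For $f\in L^1$ the series converges in $\mathcal S'$, by (2.2) and dominated convergence. Moreover,

$$
\hat F(\lambda\theta)=\int e^{-i\lambda s}\,w(\lambda,\theta,s)\,Rf(\theta,s)\,ds,\qquad w=\sum_k\psi_k(\theta,s)\,\big(1-e^{-\lambda\rho_k}\big). \tag{4.3}
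$$

**Lemma 1.** *The weight $w$ is smooth on $(0,\infty)\times Z$, vanishes off $A$, and satisfies $0\le w\le1$. With $z=(\theta,s)$,*

$$
|(\lambda\partial_\lambda)^l\partial_z^\alpha w|\le C_{l\alpha}\,\omega_0(\lambda)\qquad(\lambda\ge1). \tag{4.4}
$$

*For $\lambda\le1$, every $z$-derivative of $w$ is $O(\lambda)$.*

*Proof.* We have $|(\lambda\partial_\lambda)^l(1-e^{-\lambda\rho})|\le C_l\min(1,\lambda\rho)$. If $1\le\lambda\le\lambda_k$, then $M_k\lambda\rho_k\le2^{-k}$. If $\lambda\ge\lambda_k$, then $M_k\le2^{-k}\omega_0(\lambda)$. Hence the differentiated $k$-th term is at most $C2^{-k}\omega_0(\lambda)$ whenever $k\ge|\alpha|$. The finitely many other terms are bounded. For $\lambda\le1$, use $M_k\lambda\rho_k\le2^{-k}\lambda$. ∎

For fixed $\lambda$, the series for $w$ converges in $C^\infty(Z)$, and its terms are compactly supported in $A$. Therefore (4.3) defines $F$ for every compactly supported distribution $f$, using only $Rf|_A$.

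## 5 The cancellation of artificial singularities: the regularizing role of $f_C$

Let $d$ be the signed distance to a smooth hypersurface, defined in a tubular neighbourhood $\mathcal N\subset\mathbb B$, and let $\Theta$ be the Heaviside function. We say that an object has *smooth interfaces* if it is a finite sum of functions $u\,\Theta(d)$ with $u\in C_c^\infty(\mathcal N)$, plus a function in $C_c^\infty(\mathbb B)$. The hypersurfaces of different terms may cross.

**Theorem 1.** *Let $n\ge2$, let $A\subset Z$ be any open set, and let $f$ be a distribution with compact support in $\mathbb B$. Then $F=Tf$ has the following properties.*

**(a) Stability.** *$T$ is bounded on $H^t$ for every real $t$. For $t\ge0$ and $f\in L^2$, $\|F\|_{H^t}\le C_t\|Rf\|_{t+(n-1)/2,A}$.*

**(b) No artificial singularities.** *$\mathrm{WF}(F)\subset\mathrm{WF}(f)\cap\overline V$.*

**(c) Exactness.** *$\mathrm{WF}(F-f)\cap V=\emptyset$.*

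**(d) Bounded objects.** *For $f\in L^\infty$ and $0<\epsilon\le\frac12$,*

$$
\|P_\epsilon F\|_\infty\le C\,\omega(1/\epsilon)\log(1/\epsilon)\,\|f\|_\infty. \tag{5.1}
$$

**(e) Finite values.** *Let $A$ be symmetric. Then $F$ is real if $f$ is real, and bounded if $f$ has smooth interfaces. For $f=u\,\Theta(d)$ and $\nu=\nabla d$, we have in $\mathcal N$*

$$
F(x)=\frac{u(x)}\pi\sum_k\psi_k(\nu,\nu\cdot x)\arctan\frac{\rho_k}{d(x)}+F_1(x), \tag{5.2}
$$

*where $F_1$ is locally Hölder continuous of every order less than 1. Along the normal at a point $x$ of the interface, $F$ jumps by exactly $u(x)$ if $(x,\nu)\in V$, and does not jump otherwise.*

*Proof.* Inserting the definition of $R$ in (4.3) gives

$$
\hat F(\xi)=\int e^{-iy\cdot\xi}a(y,\xi)f(y)\,dy,\qquad a(y,\xi)=w\Big(|\xi|,\frac\xi{|\xi|},\frac{y\cdot\xi}{|\xi|}\Big). \tag{5.3}
$$

Bounded frequencies contribute a function that lies in every Sobolev space, so we consider $|\xi|\ge1$. For $y$ in a bounded set, Lemma 1 gives

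$$
0\le a\le1,\qquad|\partial_y^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\,\omega_0(|\xi|)\,|\xi|^{-|\beta|}. \tag{5.4}
$$

Since $\omega_0(\lambda)\le1+\log\lambda$, the amplitude belongs to $S^0_{3/4,1/4}$, and to $S^\delta_{1,0}$ for every $\delta>0$.

We use two standard facts [11, Section 18.1], [12]. Operators with amplitudes in $S^0_{3/4,1/4}$ are bounded on all $H^t$. An operator with amplitude in $S^\delta_{1,0}$ does not enlarge wave front sets, and removes them from any open cone on which the amplitude has order $-\infty$.

(a) The first fact gives the boundedness of $T$. In (4.3), we may replace $Rf$ by any $h$ that equals it on $A$. After a cutoff in $s$, we may assume that $h$ is supported in a fixed compact set. For each $\theta$, formula (4.3) is then a one-dimensional operator whose amplitude lies in $S^0_{3/4,1/4}$ for $\lambda\ge1$, uniformly in $\theta$. The range $\lambda\le1$ is handled by the Cauchy–Schwarz inequality. Integration in polar coordinates gives

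$$
\|F\|_{H^t}^2\le C\int\|h(\theta,\cdot)\|^2_{H^{t+(n-1)/2}(\mathbb R)}\,d\theta\le C\|h\|^2_{H^{t+(n-1)/2}(Z)} .
$$

(b) The amplitude $a$ vanishes outside $V$, so the second fact applies.

(c) On a conic neighbourhood of any point of $V$, we have $1-a=\sum_k\psi_ke^{-\rho_k|\xi|}$, and only finitely many terms are nonzero. Thus $1-a$ has order $-\infty$ there. Apply the second fact to $1-T$.

(d) Split the kernel of $P_\epsilon T$ dyadically in $\xi$. The low-frequency kernel is bounded, and $y$ ranges over $\mathbb B$. For the piece with $2^{j-1}\le|\xi|\le2^{j+1}$, $j\ge1$, integration by parts and (5.4) give

$$
|K_{\epsilon,j}(x,y)|\le C_N\,\frac{\omega_0(2^{j+1})}{1+2^j\epsilon}\,\frac{2^{jn}}{(1+2^j|x-y|)^{N}}\qquad\text{for every }N. \tag{5.5}
$$

Taking $N=n+1$, we obtain

$$
\|P_\epsilon F\|_\infty\le C\|f\|_\infty\Big(1+\sum_{j\ge1}\frac{\omega_0(2^{j+1})}{1+2^j\epsilon}\Big).
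$$

There are at most $2\log_2(1/\epsilon)$ terms with $2^{j+1}\le\epsilon^{-2}$, and each is at most $\omega(1/\epsilon)$. The other terms sum to at most $\epsilon^{-1}\sum_{2^{j+1}>\epsilon^{-2}}(j+2)2^{-j}\le C$. This proves (5.1).

(e) For symmetric $A$, the amplitude is real and even in $\xi$, so $T$ preserves reality. Formula (5.2) and the jumps are derived in Appendix A. The sum in (5.2) is at most $\pi/2$ in absolute value. Away from the support of $u$, the function $F$ is bounded by (5.5) with $\epsilon=0$ and $N$ large. Linearity completes the proof. ∎

We return to the probes of Section 3.2. In (3.4), the ring disappears and $F$ is smooth. For the quarter-disc, with $A$ symmetrized, $F$ is real and is smooth off the boundary of the object. In particular, both divergent half-lines in (3.3) disappear. Localizing $f$ and using (b) and (e) shows that $F$ is locally bounded except possibly at the three corners, where (5.1) applies.

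## 6 The residual divergence and its optimality

We now compare $T$ with arbitrary linear methods. Call a linear map $B$ *admissible* if, for some integer $M\ge0$:

- $B$ is bounded from $L^2(\mathbb B)$ to $H^{-M}(\mathbb R^n)$;
- $\|Bf\|_{H^{-M}}\le C\|Rf\|_{M,A}$ for $f\in C_c^\infty(\mathbb B)$;
- $\mathrm{WF}(Bf-f)\cap V=\emptyset$ for every $f\in L^2(\mathbb B)$.

An admissible method may lose any finite number of derivatives and may create artifacts. No translation invariance or pseudodifferential structure is assumed. By Theorem 1, $T$ is admissible. The divergence of $B$ is measured by

$$
\Lambda_B(\epsilon)=\sup\{\|P_\epsilon Bf\|_{L^\infty(\mathbb B)}:\ f\in C_c^\infty(\mathbb B),\ |f|\le1\}.
$$

Throughout this section $A$ is symmetric. For $p\in\mathbb B$, define the open symmetric sets

$$
V_p=\{\theta:(\theta,\theta\cdot p)\in A\},\qquad W_p=\{\theta:(\theta,\theta\cdot p)\notin\overline A\}.
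$$

Take $\chi,\psi\in C_c^\infty(\mathbb B)$ with $0\le\chi\le1$, $\psi\ge0$, $\int\psi=1$, and $\chi=1$ on $\operatorname{supp}\psi$. Put $e_\xi(y)=e^{iy\cdot\xi}$ and

$$
m_\epsilon(\xi)=\int\psi(q)\,e^{-iq\cdot\xi}\,[P_\epsilon B(\chi e_\xi)](q)\,dq .
$$

If $\hat u\in C_c^\infty$, Fourier inversion and the continuity of $B$ give

$$
\int\psi(q)\,\big[P_\epsilon B\big(\chi\,u(\cdot-q)\big)\big](q)\,dq=(2\pi)^{-n}\int\hat u(\xi)\,m_\epsilon(\xi)\,d\xi. \tag{6.1}
$$

The next lemma, proved in Appendix B, shows that all admissible methods have the same $m_\epsilon$ to leading order.

**Lemma 2.** *Let $B$ be admissible and let $K\subset V_p\cup W_p$ be compact and symmetric. If $\chi$ is supported close enough to $p$, then*

$$
|m_\epsilon(\lambda\theta)-1_{V_p}(\theta)|\le C(\lambda^{-1}+\epsilon\lambda)\qquad(\theta\in K,\ \lambda\ge1,\ 0<\epsilon\le1).
$$

*If $A=\Omega\times\mathbb R$, the support of $\chi$ need not be small.*

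### 6.1 Bounded objects

**Theorem 2.** *Let $A$ be open and symmetric, with boundary of measure zero. Suppose that both $A$ and $Z\setminus\overline A$ contain hyperplanes that meet $\mathbb B$. Then every admissible $B$ satisfies*

$$
\lim_{\epsilon\to0}\frac{\Lambda_B(\epsilon)}{\log(1/\epsilon)}=\infty. \tag{6.2}
$$

*Consequently, for a positive function $\Phi$, an admissible method with $\Lambda_B(\epsilon)=O(\Phi(\epsilon))$ as $\epsilon\to0$ exists if and only if $\Phi(\epsilon)/\log(1/\epsilon)\to\infty$. In that case, $f_S+f_A+f_C$ is such a method for a suitable $\omega$.*

The proof uses the logarithmic potential of a measure, or a density, on the sphere:

$$
U\mu(\theta)=\int_{S^{n-1}}\log\frac1{|\theta\cdot\vartheta|}\,d\mu(\vartheta).
$$

Fix $\zeta\in C_c^\infty(\frac13,\frac23)$ with $0\le\zeta\le1$ and $\int\zeta=\frac14$. The following two lemmas are proved in Appendix C.

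**Lemma 3.** *Let $\beta\in C^\infty(S^{n-1})$ be real and even, with mean zero. For $L\ge1$, define $u_L$ by $\hat u_L(\lambda\theta)=\beta(\theta)\lambda^{-n}\zeta(L^{-1}\log\lambda)$. Then*

$$
(2\pi)^n\|u_L\|_\infty\le\|U\beta\|_\infty+C_\beta/L .
$$

**Lemma 4.** *Let $E,E'\subset S^{n-1}$ be disjoint nonempty open sets. There is no finite real measure $\mu$ such that $1_E-U\mu$ is almost everywhere constant.*

*Proof of Theorem 2.* We first choose $p$. The hyperplanes meeting $\mathbb B$ form a connected set, so one of them, $z_0$, lies in the closures of both $A$ and $A'=Z\setminus\overline A$. Since $A\cup A'$ is dense, some $z_1\in A\cup A'$ crosses $z_0$ transversally inside $\mathbb B$. Then $z_1$ meets, inside $\mathbb B$, every hyperplane near $z_0$. Among these are hyperplanes from both $A$ and $A'$.

Hence $V_p$ and $W_p$ are both nonempty for all $p$ in some open subset of $\mathbb B$. By Fubini's theorem, we can choose such a $p$ for which $V_p\cup W_p$ has full measure.

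Suppose that the lower limit $\Lambda_*$ of the ratio in (6.2) is finite. Let $X$ be the space of real even functions $\beta\in C_c^\infty(V_p\cup W_p)$ with mean zero. For $\beta\in X$, choose $\chi$ as in Lemma 2 with $K=\operatorname{supp}\beta$. Apply (6.1) to $u_L$ with $L=\log(1/\epsilon)$.

On the support of $\hat u_L$ we have $\epsilon^{-1/3}\le|\xi|\le\epsilon^{-2/3}$. By Lemma 2, the right side of (6.1) equals

$$
(2\pi)^{-n}\,\frac L4\Big(\int_{V_p}\beta\,d\theta+O(\epsilon^{1/3})\Big).
$$

The left side is at most $\Lambda_B(\epsilon)\|u_L\|_\infty$ in absolute value. Divide by $L$, pass to the lower limit, and use Lemma 3. The result is

$$
\Big|\int_{V_p}\beta\,d\theta\Big|\le4\Lambda_*\|U\beta\|_\infty\qquad(\beta\in X). \tag{6.3}
$$

The constant here does not depend on $\beta$, $\chi$ or $\psi$.

Each $U\beta$ is continuous. By the Hahn–Banach and Riesz theorems, there is a finite real measure $\mu$ with

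$$
\int_{V_p}\beta\,d\theta=\int U\beta\,d\mu=\int\beta\,U\mu\,d\theta\qquad(\beta\in X).
$$

The even integrable function $1_{V_p}-U\mu$ is orthogonal to $X$. It is therefore almost everywhere constant on $V_p\cup W_p$, which has full measure. This contradicts Lemma 4 and proves (6.2).

The condition on $\Phi$ is thus necessary. If it holds, use Theorem 1(d) with

$$
\omega(\lambda)=\max\Big\{1,\ \inf_{0<\epsilon\le\min(1/2,\,1/\lambda)}\frac{\Phi(\epsilon)}{\log(1/\epsilon)}\Big\}.\qquad∎
$$

### 6.2 Corners

The smoothness of the interfaces in Theorem 1(e) cannot be dropped, even for the right-angled corner of Section 3.2.

**Theorem 3.** *Let $n=2$ and $A=\{\theta_1\theta_2>0\}\times\mathbb R$. Let $\chi\in C_c^\infty(\mathbb B)$, $0\le\chi\le1$, equal 1 on an open disc $O$, and put*

$$
f_q(y)=\chi(y)\,\Theta(y_1-q_1)\,\Theta(y_2-q_2).
$$

*For every admissible $B$, the set of $q\in O$ with $Bf_q\in L^\infty(\mathbb B)$ is meagre.*

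*Proof.* The map $q\mapsto Bf_q$ is continuous into $H^{-M}$, so the sets $\{q:\|Bf_q\|_{L^\infty(\mathbb B)}\le N\}$ are closed. It suffices to show that none of them contains an open disc $O'\subset O$. Suppose that one does, and take $\psi$ supported in $O'$.

Let $\kappa\in C_c^\infty(-2,2)$ be even and equal to 1 on $[-1,1]$. For $D>2$, put

$$
b(\tau)=\kappa(\tau/D)-\kappa(\tau),\qquad\hat\phi(\xi)=b(\xi_1)\,b(\xi_2).
$$

Then $\|\phi\|_1\le C_0$ with $C_0$ independent of $D$, and $\int_0^\infty b(\tau)\,d\tau/\tau=\log D$.

Let $\phi_t(x)=t^2\phi(tx)$. Apply (6.1) with $\epsilon=t^{-2}$ and $u=\phi_t*(\Theta\otimes\Theta)$, for which

$$
\hat u(\xi)=-\frac{b(\xi_1/t)\,b(\xi_2/t)}{\xi_1\xi_2}.
$$

By Lemma 2, the right side of (6.1) tends to $-(2\pi^2)^{-1}\log^2D$ as $t\to\infty$.

On the left side we have $\chi\,u(\cdot-q)=\int\phi_t(v)f_{q+v}\,dv$. Choose $\delta>0$ so that $q+v\in O'$ whenever $q\in\operatorname{supp}\psi$ and $|v|<\delta$. For these $q$ and $v$,

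$$
|P_\epsilon Bf_{q+v}(q)|\le N+O(\epsilon),
$$

because the Poisson kernel has mass one and is $O(\epsilon)$ in $H^M$ outside any neighbourhood of the origin. For all other $v$, the same quantity is $O(\epsilon^{-M-1})$, while $\int_{|v|\ge\delta}|\phi_t|$ decays faster than any power of $t$.

The left side is therefore at most $NC_0+o(1)$ in absolute value. So $\log^2D\le2\pi^2NC_0$ for every $D>2$, which is false. ∎

## 7 Conclusions

We have determined how far additional terms can regularize the universal inverse Radon transform.

The term $f_A$ of [1] acts as follows:

- it cancels the contribution of the branch of the logarithm, for every integrable object in every dimension;
- for real objects, it leaves the singularities of the principal value untouched, including streaks and power divergences.

After the term $f_C$ is added:

- all artificial singularities cancel, for every open data set;
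- all visible singularities are kept with their exact amplitudes;
- for symmetric data sets, objects with smooth interfaces have bounded images;
- for general bounded objects, the divergence can be brought arbitrarily close to $\log(1/\epsilon)$, and under the hypotheses of Theorem 2 no admissible method reaches that order.

Exactness here is modulo smooth functions. We do not claim that the smooth error is small, or that invisible singularities are recovered. Theorems 2 and 3 concern linear methods, and they leave open what stable nonlinear methods can do at corners.

## Appendix A. The image of a smooth interface

Let $f=u\,\Theta(d)$ and let $A$ be symmetric. Up to a smooth function,

$$
\Theta(d)=\frac1{2\pi i}\int_{|\tau|>1}e^{i\tau d}\,\frac{d\tau}\tau .
$$

Integrals over $\tau$ are understood as limits with a factor $e^{-\sigma|\tau|}$, $\sigma\to0^+$.

We have $\nu=\nabla d\ne0$ and $a\in S^\delta_{1,0}$. The standard expansion of a pseudodifferential operator on an oscillating function [12, Chapter VIII] gives

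$$
T(ue^{i\tau d})=e^{i\tau d}\big(a(x,\tau\nu)\,u+r(x,\tau)\big),\qquad|\partial_x^\alpha r|\le C_\alpha|\tau|^{\delta-1},
$$

locally in $\mathcal N$, for $|\tau|\ge1$ and every $\delta\in(0,1)$.

The contribution of $r$ converges absolutely. Its increment over a distance $h$ is at most

$$
C\int_1^\infty\min(1,h\tau)\,\tau^{\delta-2}\,d\tau\le Ch^{1-\delta}.
$$

Since $a$ is even in $\xi$, the main term is

$$
\frac u\pi\int_1^\infty w(\tau,\nu,\nu\cdot x)\,\frac{\sin\tau d}{\tau}\,d\tau .
$$

By Lemma 1, extending the integral down to $\tau=0$ changes it by a smooth function. For $\sigma>0$ we may integrate term by term, using

$$
\int_0^\infty e^{-\sigma\tau}(1-e^{-\rho_k\tau})\frac{\sin\tau d}\tau\,d\tau=\arctan\frac d\sigma-\arctan\frac d{\sigma+\rho_k}.
$$

This expression is bounded by $\pi/2$ and tends to $\arctan(\rho_k/d)$ for $d\ne0$. As $\sum\psi_k\le1$, dominated convergence gives (5.2).

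Now let $x=x_0+d\,\nu$, where $x_0$ is on the interface, and put $s_0=\nu\cdot x_0$.

If $(\nu,s_0)\in A$, the sum in (5.2) has finitely many nonzero terms for small $d$, and tends to $\pm\pi/2$ as $d\to0^\pm$. The jump is $u(x_0)$.

If $(\nu,s_0)\notin A$, then $\psi_k(\nu,s_0+d)\le M_k|d|$. The $k$-th term is therefore bounded by $M_k\rho_k\le2^{-k}$ and tends to zero with $d$. There is no jump.

## Appendix B. Proof of Lemma 2

Write $\xi=\lambda\theta$, and let $\langle\cdot,\cdot\rangle$ be the $L^2$ pairing. Then $m_\epsilon(\xi)=\langle P_\epsilon B(\chi e_\xi),\psi e_\xi\rangle$.

*Invisible directions.* Let $\theta\in K'=K\cap W_p$. The hyperplanes that have a normal in $K'$ and meet $\operatorname{supp}\chi$ form a compact set. This set is disjoint from $\overline A$ if $\operatorname{supp}\chi$ is close to $p$, or if $A=\Omega\times\mathbb R$. Choose $\varphi\in C_c^\infty(Z\setminus\overline A)$ equal to 1 near it.

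The function $(1-\varphi)R(\chi e_\xi)$ agrees with $R(\chi e_\xi)$ on $A$. On its support, the normals stay at a positive distance from $K'$, and hence from $\pm\theta$. Integration by parts along the hyperplanes shows that this function and all its derivatives are $O(\lambda^{-N})$ for every $N$. By admissibility,

$$
|m_\epsilon(\xi)|\le\|B(\chi e_\xi)\|_{H^{-M}}\|\psi e_\xi\|_{H^M}=O(\lambda^{-1}).
$$

*Visible directions.* Let $\theta\in K\cap V_p$. Since $\int\chi\psi=1$ and $\|(P_\epsilon-1)(\chi e_\xi)\|_2\le C\epsilon\lambda$, we have

$$
\langle P_\epsilon(\chi e_\xi),\psi e_\xi\rangle=1+O(\epsilon\lambda).
$$

It remains to estimate $\langle P_\epsilon v,\psi e_\xi\rangle$ for $v=(B-1)(\chi e_\xi)$, which is bounded in $H^{-M}$.

Choose $\psi_1\in C_c^\infty(\mathbb B)$ equal to 1 near $\operatorname{supp}\psi$. Choose also a smooth real Fourier multiplier $Q$ of order zero whose symbol equals 1 for $|\xi|\ge\frac12$ in a conic neighbourhood of $K\cap V_p$. Under either hypothesis on $\chi$, we can arrange that $\operatorname{supp}\psi_1$ times the closed cone supporting $Q$ lies in $V$.

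By exactness, $Q\psi_1(B-1)f\in H^1$ for every $f\in L^2(\mathbb B)$. By the closed graph theorem, this map is bounded from $L^2$ to $H^1$. Now decompose

$$
v=Q\psi_1v+(1-Q)\psi_1v+(1-\psi_1)v .
$$

- The first term contributes at most $C\|\psi e_\xi\|_{H^{-1}}=O(\lambda^{-1})$.
- The second contributes at most $C\|(1-Q)(\psi e_\xi)\|_{H^M}$, which decays faster than any power of $\lambda$.
- The third contributes $O(\epsilon)$, because the Poisson kernel $c\,\epsilon(\epsilon^2+|x|^2)^{-(n+1)/2}$ is $O(\epsilon)$ in $H^M$ away from the origin.

Adding these bounds proves the lemma. ∎

## Appendix C. Logarithmic potentials on the sphere

*Proof of Lemma 3.* Since $\beta$ has mean zero, $u_L(0)=0$. Since $\beta$ is even, for $r>0$ and $|\vartheta|=1$,

$$
(2\pi)^nu_L(r\vartheta)=\int\beta(\theta)\,G\Big(\log\frac1r+\log\frac1{|\theta\cdot\vartheta|}\Big)d\theta,
$$

where

$$
G(t)=\int_0^\infty\cos y\;\zeta\Big(\frac{t+\log y}L\Big)\frac{dy}y .
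$$

Write $\cos y=1_{y<1}+(\cos y-1_{y<1})$. The first part contributes $\int_{-\infty}^t\zeta(v/L)\,dv$ to $G$. Therefore

$$
G'(t)=\zeta(t/L)+\frac1L\int_0^\infty(\cos y-1_{y<1})\,\zeta'\Big(\frac{t+\log y}L\Big)\frac{dy}y .
$$

The last integral is bounded uniformly in $t$ and $L\ge1$. On $(0,1)$ it converges absolutely, and on $(1,\infty)$ one integrates by parts once. Hence, for $v\ge0$,

$$
G(t+v)=G(t)+v\,\zeta(t/L)+O\big((v+v^2)/L\big).
$$

Take $t=\log(1/r)$ and $v=\log(1/|\theta\cdot\vartheta|)$. The term $G(t)$ drops out because $\beta$ has mean zero, and $v+v^2$ is integrable over the sphere. We obtain

$$
(2\pi)^nu_L(r\vartheta)=\zeta(t/L)\,U\beta(\vartheta)+O(\|\beta\|_\infty/L),
$$

uniformly in $r$ and $\vartheta$. ∎

*Proof of Lemma 4.* Suppose that $1_E=c+U\mu$ almost everywhere. The potential $U|\mu|$ is integrable on the sphere. By Fubini's theorem, there is a great circle $\Gamma$ that meets both $E$ and $E'$, on which $U|\mu|$ is integrable and the identity holds almost everywhere. For $n=2$, $\Gamma$ is the whole circle.

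Parametrize $\Gamma$ by an angle $\varphi$ and write

$$
|\theta(\varphi)\cdot\vartheta|=\varrho(\vartheta)\,|\cos(\varphi-\alpha(\vartheta))| .
$$

The integrability of $U|\mu|$ on $\Gamma$ implies that $\log\varrho$ is $|\mu|$-integrable. So, for some real constant $c'$,

$$
1_E(\theta(\varphi))=c'-\int\log\big|1+e^{2i(\varphi-\alpha(\vartheta))}\big|\,d\mu(\vartheta)\qquad\text{for almost every }\varphi .
$$

In the unit disc, define the holomorphic function

$$
h(z)=c'-\int\log\big(1+z^2e^{-2i\alpha(\vartheta)}\big)\,d\mu(\vartheta).
$$

Its real part is the Poisson integral of $1_E|_\Gamma$. Its imaginary part is bounded by $\frac\pi2|\mu|(S^{n-1})$. Thus $e^{i\pi h}$ is a bounded holomorphic function. Its boundary values are real almost everywhere, because $\operatorname{Re}h\in\{0,1\}$ there. Such a function is constant.

Hence $1_E$ is almost everywhere constant on $\Gamma$. This is impossible, since $\Gamma$ contains an arc in $E$ and an arc in $E'$. ∎
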